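\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs of adaptivity for moment estimators\\ of locally stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
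Dahlhaus and Richter showed that two bandwidth selectors for moment estimators of locally stationary processes are adaptive: cross validation is asymptotically optimal, and contrast minimization attains the optimal pointwise rate up to a logarithm. We give short, self-contained proofs of both theorems. The first follows from a moment bound for quadratic forms, obtained by resampling one innovation. The second becomes a deterministic argument on a single event of high probability. The proofs also yield a rate of convergence for cross validation and an explicit constant for contrast minimization.
\end{abstract}

\section{Introduction}

In this paper we give simpler proofs of the two main results of Dahlhaus and Richter \cite{DR}. Both concern a time series which is close to a stationary process around each point in time, as formalized in \cite{DRW}. A time varying moment of such a series, for example a covariance, is estimated by a kernel average, and the bandwidth has to be chosen from the data. Theorem 3.1 of \cite{DR} treats a global choice by cross validation. Theorem 4.6 of \cite{DR} treats a local choice by Lepski's method \cite{Lepski,LMS}. All numbers and comparisons refer to the arXiv version of \cite{DR}.

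The original proof for cross validation embeds the problem in the theory of local M-estimators of \cite{RD}. It imports from there an expansion of the mean squared error, approximations between distance measures and bounds for quadratic forms, and it reworks the steps which need an uncorrelated score. We use instead that the loss and the criterion are polynomials of degree two in the noise. One inequality, proved in a few lines, controls both. The bias is never expanded, and the only asymptotic information needed about the risk is a lower bound of order $(nh)^{-1}$.

The original proof for the local selector derives Bernstein inequalities from \cite{DN}, for the estimators and for their differences, and integrates the tails over all pairs of bandwidths. We observe that at and below the oracle bandwidth the thresholds of the selector already exceed the standard deviation by a factor of order $\sqrt{\log n}$. So all relevant tests are passed simultaneously with probability $1-O(n^{-2})$, and one moment of order $\log n$ is enough to show it. Apart from textbook facts, the only results quoted in either proof are the inequalities of Burkholder and Khintchine.

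The ingredients have a history. For independent errors, Li \cite{Li} derived the optimality of cross validation from Whittle's bounds for linear and quadratic forms \cite{Whittle}, and we follow that plan. Combining high moments with a fine grid of bandwidths goes back to \cite{HM}, and leaving out a block under dependence was studied in \cite{CM}. Our coupling inequality is of Efron--Stein type (cf.\ \cite{BBLM}) and rests on Wu's projection bound \cite{Wu}. Related bounds for dependent quadratic forms appear in \cite{LW,RD}, and approximation by $m$-dependent variables is used for moment inequalities in \cite{LXW}. The proof of Rosenthal's inequality by symmetrization is classical; see \cite{CGT} for a matrix version. Our contribution is the short route from these tools to the two theorems.

The printed statements in \cite{DR} omit some conditions which the proofs there use, such as a nonzero long-run variance. We list these in Remarks \ref{rem_cv} and \ref{rem_local} and show by examples that the statements fail without them. Otherwise our hypotheses are the same or weaker.

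Section \ref{sec2} contains the model and three basic estimates. Section \ref{sec3} treats cross validation and Section \ref{sec4} the local selector. Section \ref{sec5} concludes. All proofs are in the Appendix, Section \ref{sec6}.

\section{The Model and basic estimates}\label{sec2}

\subsection{The Model}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|Z\|_q:=(\IE|Z|^q)^{1/q}$. Let $\zeta_t$, $t\in\Z$, be i.i.d.\ and $\sF_t:=(\zeta_t,\zeta_{t-1},\dots)$. If $F$ is a function of these variables, $F^{(j)}$ denotes the same function with $\zeta_j$ replaced by an independent copy. The observations are $X_{1,n},\dots,X_{n,n}$.

\begin{assumption}\label{ass_model}
There are stationary processes $\tilde X_t(u)=J(\sF_t,u)$, $u\in[0,1]$, with $J$ measurable, and for each $q\ge1$ there is a constant $D_q$, such that $\|X_{t,n}\|_q\le D_q$, $\|\tilde X_0(u)\|_q\le D_q$,
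\[
\|X_{t,n}-\tilde X_t(t/n)\|_q\le D_qn^{-1},\qquad \|\tilde X_0(u)-\tilde X_0(u')\|_q\le D_q|u-u'|,
\]
and the functional dependence measure satisfies
\[
\delta_q(k):=\sup_u\|\tilde X_k(u)-\tilde X_k(u)^{(0)}\|_q\le D_q(1+k)^{-2},\qquad k\ge0.
\]
\end{assumption}

\begin{definition}
Let $M\in\mathbb{N}$ and $C>0$. Let $\chi_i\ge0$, $i\ge0$, satisfy $\chi_i=O(i^{-\kappa})$ for some $\kappa>2$, and put $|x|_\chi:=\sum_i\chi_i|x_i|$. The class $\sH(M,\chi,C)$ consists of the $\R^d$-valued functions $g$ of $x=(x_0,x_1,\dots)$ whose components satisfy
\[
|g_l(x)-g_l(y)|\le C|x-y|_\chi\big(1+|x|_\chi^{M-1}+|y|_\chi^{M-1}\big).
\]
The class $\sK$ consists of the Lipschitz functions $K:\R\to[0,\infty)$ with support $[-\frac12,\frac12]$ and integral one.
\end{definition}

Throughout the paper Assumption \ref{ass_model} is in force, $g\in\sH(M,\chi,C)$ and $K\in\sK$. Put $Y_{t,n}:=(X_{t,n},\dots,X_{1,n},0,0,\dots)$, $\tilde Y_t(u):=(\tilde X_t(u),\tilde X_{t-1}(u),\dots)$ and $K_h:=h^{-1}K(\cdot/h)$. The target and its estimator are
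\[
G(u):=\IE g(\tilde Y_0(u)),\qquad \hat G_h(u):=\frac1n\sum_{t=1}^nK_h(t/n-u)\,g(Y_{t,n}).
\]
We also need $\sigma_K^2:=\int K^2$, $\mu_K:=\int x^2K(x)\dif x$ and the long-run variance
\[
\Sigma(u):=\sum_{k\in\Z}\Cov\big(g(\tilde Y_0(u)),g(\tilde Y_k(u))\big).
\]

\subsection{Linear and quadratic forms}

We split the transformed observations into trend, noise and remainder:
\[
g(Y_{t,n})=G(t/n)+\xi_t+r_t,\qquad \xi_t:=g(\tilde Y_t(t/n))-G(t/n).
\]
Put $\theta_q(k):=\sup_u\|g(\tilde Y_k(u))-g(\tilde Y_k(u))^{(0)}\|_q$. Then $\theta_q(k)=0$ for $k<0$, and $\|\xi_t-\xi_t^{(j)}\|_q\le\theta_q(t-j)$. The letters $c,c_q$ denote positive constants which may change between occurrences. They never depend on $n$, $h$ or a time index, and $c$ does not depend on $q$.

\begin{proposition}\label{prop_basic}
For every $q\ge2$:
\begin{enumerate}
\item[(i)] $\|\xi_t\|_q\le c_q$, $\|r_t\|_q\le c_q/t$ and $\|g(\tilde Y_t(u))-g(\tilde Y_t(u'))\|_q\le c_q|u-u'|$. In particular, $G$ is Lipschitz.
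\item[(ii)] $\theta_q(k)\le c_q(1+|k|)^{-2}$ and $|\IE\langle\xi_s,\xi_t\rangle|\le c(1+|s-t|)^{-2}$.
\end{enumerate}
\end{proposition}

The next result is the main tool for cross validation.

\begin{proposition}[Whittle-type bounds]\label{prop_forms}
Let $q\ge2$, $b_t\in\R^d$ and $A\in\R^{n\times n}$, and put $|b|^2:=\sum_t|b_t|^2$. Then
\[
\Big\|\sum_t\langle b_t,\xi_t\rangle\Big\|_q\le c_q|b|,\qquad
\Big\|\sum_{s,t}A_{st}\big(\langle\xi_s,\xi_t\rangle-\IE\langle\xi_s,\xi_t\rangle\big)\Big\|_q\le c_q|A|.
\]
Applied to each coordinate, the first bound gives $\|\sum_tb_t\xi_t\|_q\le c_q|b|$ for real $b_t$.
\end{proposition}

\begin{proposition}[Variance]\label{prop_var}
Let $u\in(0,1)$, $h=h_n\to0$ and $nh\to\infty$. Suppose that the real weights $b_t=b_{t,n}$ vanish for $|t/n-u|>h$, that $\max_t|b_t|=O((nh)^{-1})$, and that $\sum_t|b_{t+1}-b_t|\to0$. Then
\[
\IE\Big|\sum_tb_t\xi_t\Big|^2=\tr\Sigma(u)\sum_tb_t^2+o((nh)^{-1}).
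\]
\end{proposition}

\section{Global bandwidth selection: Cross Validation}\label{sec3}

Let $w:[0,1]\to[0,\infty)$ have bounded variation and vanish outside $[\gamma,1-\gamma]$, where $\gamma>0$. Loss and risk are
\[
d_M(h):=\int_0^1|\hat G_h(u)-G(u)|^2w(u)\dif u,\qquad R(h):=\IE\,d_M(h).
\]
Fix $\alpha,\varepsilon\in(0,1)$. Let $K^{(n)}(x)$ be $K(x)$ for $|x|\ge n^{-\alpha}$, zero for $|x|\le(1-\varepsilon)n^{-\alpha}$, and linearly interpolated in between. Define
\[
\hat G_h^-(u):=\frac{\sum_{s=1}^nK_h^{(n)}(s/n-u)\,g(Y_{s,n})}{\sum_{s=1}^nK_h^{(n)}(s/n-u)},\qquad
H(f):=\frac1n\sum_{t=1}^n|g(Y_{t,n})-f(t/n)|^2w(t/n).
\]
The selector $\hat h$ is any minimizer of $h\mapsto H(\hat G_h^-)$ over a set $H_n$.

\begin{theorem}[Asymptotic optimality of $\hat h$]\label{thm_cv}
Let $\eta>0$ be such that $H_n=[n^{-1+\alpha+\eta},n^{\min\{2\alpha-1,0\}-\eta}]$ is nonempty. Suppose that $\int_0^1\tr\Sigma(u)\,w(u)\dif u>0$. Then for every $\beta\in(0,\eta/2)$, almost surely,
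\[
\frac{d_M(\hat h)}{\inf_{h\in H_n}d_M(h)}=1+O(n^{-\beta}),\qquad
\frac{R(\hat h)}{\inf_{h\in H_n}R(h)}=1+O(n^{-\beta}).
\]
\end{theorem}

\begin{remark}\label{rem_cv}
Theorem 3.1 of \cite{DR} asserts convergence to $1$ when $\delta_q(k)$ and $\chi_k$ are $O(k^{-\kappa})$ with $\kappa>3$. There $d_M$ denotes the loss in the statement and the risk in the proof, so we cover both.

The condition on $\Sigma$ is not printed in \cite{DR}. The proof there needs it to bound the risk below by $c/(nh)$, and it cannot be dropped. For $g\equiv1$ and the triangular kernel, every $h$ minimizes the criterion, while $d_M(h)=0$ if $nh$ is an even integer and $d_M(h)>0$ if $nh$ is an odd integer.
\end{remark}

\section{Local bandwidth selection: Contrast minimization}\label{sec4}

Fix $u\in(0,1)$. We now use normalized weights,
\[
\pi_t^\circ:=\frac{K_h(t/n-u)}{\sum_{s=1}^nK_h(s/n-u)},\qquad \hat G_h^\circ(u):=\sum_{t=1}^n\pi_t^\circ\,g(Y_{t,n}).
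\]
Let $\hat\Sigma_n(u)$ be an estimator of $\Sigma(u)$, and put
\[
v(h)^2:=\frac{\sigma_K^2\tr\Sigma(u)}{nh},\qquad \hat v(h)^2:=\frac{\sigma_K^2(\tr\hat\Sigma_n(u))_+}{nh},\qquad \lambda(h):=\max\{1,\sqrt{\log(1/h)}\}.
\]
For $a\in(0,1)$ let $H_n:=\{1,a,a^2,\dots\}\cap[\underline h,1]$. The selector is
\[
\hat h(u):=\max\big\{h\in H_n:\ |\hat G_h^\circ(u)-\hat G_{h'}^\circ(u)|\le C^\#\hat v(h')\lambda(h')\text{ for all }h'\in H_n,\ h'<h\big\}.
\]

\begin{assumption}\label{ass_sigma}
For every $x>0$, $\IP(|\hat\Sigma_n(u)-\Sigma(u)|>x)=O(n^{-2})$.
\end{assumption}

\begin{assumption}\label{ass_dep}
There are $\nu\ge0$, $\rho\in(0,1)$ and $D>0$ such that for all $q\ge1$ and $k\ge0$,
\[
\sup_{u'}\|\tilde X_0(u')\|_q\le Dq^\nu,\qquad \delta_q(k)\le Dq^\nu\rho^k,\qquad \chi_k\le D\rho^k.
\]
\end{assumption}

The following bound takes the place of the Bernstein inequalities of \cite{DR}.

\begin{proposition}\label{prop_moment}
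Let Assumption \ref{ass_dep} hold and $\tr\Sigma(u)>0$. Let $h=h_n\to0$ with $nh/(\log n)^{3+2\nu M}\to\infty$. Then for $q=4\log n$ and all large $n$,
\[
\Big\|\sum_t\pi_t^\circ\xi_t\Big\|_q\le3\sqrt q\,v(h).
\]
\end{proposition}

\begin{theorem}[Risk bound for $\hat h(u)$]\label{thm_local}
Let Assumptions \ref{ass_sigma} and \ref{ass_dep} hold, with $\tr\Sigma(u)>0$ and $\int xK(x)\dif x=0$. Let $G$ be twice continuously differentiable near $u$ with $G''(u)\ne0$. Suppose that $\underline h\le n^{-1/5}$, $n\underline h/(\log n)^{3+2\nu M}\to\infty$ and $C^\#\ge64$. Then for all large $n$,
\[
\IE|\hat G_{\hat h(u)}^\circ(u)-G(u)|^2\le\frac{2(C^\#)^{8/5}}{a}\big(\sigma_K^2\tr\Sigma(u)\big)^{4/5}\big(\mu_K^2|G''(u)|^2\big)^{1/5}\Big(\frac{\log n}{n}\Big)^{4/5}.
\]
\end{theorem}

\begin{remark}\label{rem_local}
Theorem 4.6 of \cite{DR} is the case $\underline h=c_H(\log n)^{5+2\nu M}/n$, where our $\nu$ is called $\alpha$. Any $c_H>0$ is admissible here. The factor $1/n$ in $\underline h$ and the sign of the exponent in the grid are misprinted in the statement there, and we take them from the proof and the simulations. Four further points are used in the proofs of \cite{DR} but are missing from the statement.
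\begin{enumerate}
\item[(a)] The long-run variance is nonzero (Lemma 6.7 there).
\item[(b)] The constant depends on $C^\#$ (proof of Proposition 6.1 there).
\item[(c)] The kernel is symmetric (proof of Theorem 2.7 there). We only need $\int xK(x)\dif x=0$.
\item[(d)] The bound on $q$-th norms is $D\,\Gamma(\nu q+2)^{1/q}$, which is of order $q^\nu$ (proof of Lemma 6.2 there). The exponent $1/q$ is missing in Assumption 4.3 there.
\end{enumerate}
Section \ref{sec_examples} shows that the theorem is false if any one of these is omitted.
\end{remark}

\section{Conclusion}\label{sec5}

Once the observations are written as trend plus noise, both selectors can be analyzed much as in regression with independent errors. For cross validation, the dependence is handled by resampling one innovation, and the omitted block only serves to make one expectation small. For contrast minimization, blocks of logarithmic length make the summands independent, and a single moment bound decides all the relevant tests at once.

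\section{Appendix}\label{sec6}

We first prove the propositions of Section \ref{sec2}, which both theorems use. Sections \ref{sec_cv} and \ref{sec_local} are independent of each other.

Let $P_jF:=\IE[F|\sF_j]-\IE[F|\sF_{j-1}]$. If $F\in L^q$, $q\ge2$, is a function of the innovations, then $F-\IE F=\sum_jP_jF$ in $L^q$ by martingale convergence. Moreover $P_jF=\IE[F-F^{(j)}|\sF_j]$, so that
\begin{equation}\label{proj}
\|P_jF\|_q\le\|F-F^{(j)}\|_q.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_basic}]
Let $U,V$ be random sequences whose entries have $L^{qM}$-norm at most $L\ge1$. By H\"older's inequality,
\begin{equation}\label{hoelder}
\|g(U)-g(V)\|_q\le cL^{M-1}\sum_{i\ge0}\chi_i\|U_i-V_i\|_{qM}.
\end{equation}
Taking $V=0$ gives the first bound in (i), and taking $U=\tilde Y_t(u)$, $V=\tilde Y_t(u')$ gives the third. The $i$-th entries of $Y_{t,n}$ and $\tilde Y_t(t/n)$ differ in $L^{qM}$ by at most $D_{qM}(1+i)/n$ if $i<t$, and by at most $D_{qM}$ if $i\ge t$. Both bounds are at most $D_{qM}(1+i)/t$, and $\sum_i(1+i)\chi_i<\infty$. This bounds $r_t$.

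For (ii), \eqref{hoelder} gives $\theta_q(k)\le c_q\sum_{i=0}^k\chi_i\delta_{qM}(k-i)\le c_q(1+k)^{-2}$ for $k\ge0$. By orthogonality of the projections and \eqref{proj},
\[
|\IE\langle\xi_s,\xi_t\rangle|\le\sum_j\theta_2(s-j)\theta_2(t-j)\le c(1+|s-t|)^{-2}.
\]
The same argument bounds the terms of the series $\Sigma(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_forms}]
Burkholder's inequality \cite{Burk} states that $\|\sum_jV_j\|_q\le c_q\|(\sum_jV_j^2)^{1/2}\|_q$ for real martingale differences $V_j$. With Minkowski's inequality in $L^{q/2}$ and \eqref{proj}, it gives for real $F$
\begin{equation}\label{coupling}
\|F-\IE F\|_q^2\le c_q\sum_j\|F-F^{(j)}\|_q^2.
\end{equation}
For $F=\sum_t\langle b_t,\xi_t\rangle$ we have $\|F-F^{(j)}\|_q\le\sum_t\theta_q(t-j)|b_t|$. Since $\theta_q$ is summable, Young's convolution inequality bounds the right side of \eqref{coupling} by $c_q|b|^2$.

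For $F=\sum_{s,t}A_{st}\langle\xi_s,\xi_t\rangle$ we may take $A$ symmetric. Then
\[
F-F^{(j)}=\sum_s\Big\langle\xi_s-\xi_s^{(j)},\ \sum_tA_{st}(\xi_t+\xi_t^{(j)})\Big\rangle.
\]
The sequences $(\xi_t)$ and $(\xi_t^{(j)})$ have the same law. So the Cauchy--Schwarz inequality and the linear bound in $L^{2q}$ give $\|F-F^{(j)}\|_q\le c_q\sum_s\theta_{2q}(s-j)|A_{s\cdot}|$, where $A_{s\cdot}$ is the $s$-th row of $A$. Apply \eqref{coupling} and Young's inequality once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_var}]
Write $nh\,\IE|\sum_tb_t\xi_t|^2=\sum_{k\in\Z}T_k$ with $T_k:=nh\sum_tb_tb_{t+k}\IE\langle\xi_t,\xi_{t+k}\rangle$. Let $\tau_k:=\tr\Cov(g(\tilde Y_0(u)),g(\tilde Y_k(u)))$ and fix $k$. By Proposition \ref{prop_basic}(i), $\IE\langle\xi_t,\xi_{t+k}\rangle=\tau_k+O(h)$ whenever $b_tb_{t+k}\ne0$. Also
\[
nh\Big|\sum_tb_t(b_{t+k}-b_t)\Big|\le c|k|\sum_t|b_{t+1}-b_t|\to0.
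\]
Hence $T_k-\tau_k\,nh\sum_tb_t^2\to0$. Both terms are bounded by $c(1+|k|)^{-2}$, so dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_cv}}\label{sec_cv}

Let $n$ be large, $h\in H_n$ and $N:=nh$. The definition of $H_n$ gives
\begin{equation}\label{range}
h\le n^{-\eta},\qquad n^{\alpha+\eta}\le N\le n^{2\alpha-\eta},\qquad\text{and hence }\alpha\ge2\eta.
\end{equation}
We write $Z=O_q(x)$ if $\|Z\|_q\le c_qx$ for every $q\ge2$. Such bounds can be added, integrated and multiplied. Steps 1--4 show that
\begin{equation}\label{goal}
R(h)\ge c/N,\qquad \Delta(h):=|d_M(h)-R(h)|+|H(\hat G_h^-)-H(G)-R(h)|=O_q(n^{-\eta/2}R(h)).
\end{equation}
Step 5 makes this uniform in $h$.

\medskip
\emph{Step 1: Preliminaries.} Only $u,t/n\in[\gamma/2,1-\gamma/2]$ matter. Write
\[
\hat G_h(u)=\sum_s\pi_s(u)g(Y_{s,n}),\qquad \hat G_h^-(t/n)=\sum_s\pi_{ts}^-g(Y_{s,n}).
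\]
The weights vanish unless $s$ is within $N/2$ of $nu$, respectively of $t$. Since $K$ is Lipschitz, $\sum_s\pi_s(u)=1+O(1/N)$. Passing from $K$ to $K^{(n)}$ changes $O(n^{-\alpha}N)$ weights, each by $O(1/N)$. So $n^{-1}\sum_sK_h^{(n)}((s-t)/n)=1+O(n^{-\alpha})$, all weights lie in $[0,c/N]$, and for $|nu-t|\le1$,
\begin{equation}\label{weights}
\sum_s|\pi_{ts}^--\pi_s(u)|\le cn^{-\alpha},\qquad\text{hence}\qquad\sum_s|\pi_{ts}^--\pi_s(u)|^2\le cn^{-\alpha}/N.
\end{equation}

Only indices $s\ge\gamma n/4$ occur, and for these $r_s=O_q(1/n)$. Deleting all $r_s$ therefore changes $d_M(h)$, $R(h)$, $H(\hat G_h^-)$ and $H(G)$ by $O_q(1/n)$. As $1/n\le n^{-\eta}/N$, we may assume $r_s=0$ while proving \eqref{goal}. We drop the argument $h$ and put
\[
e(u):=\hat G_h(u)-G(u),\qquad e_t^-:=\hat G_h^-(t/n)-G(t/n).
\]

We have $R\ge\int\IE|\sum_s\pi_s(u)\xi_s|^2w(u)\dif u$. Along any sequence $h_n\in H_n$, Proposition \ref{prop_var} and Fatou's lemma give $\liminf NR\ge\sigma_K^2\int\tr\Sigma(u)w(u)\dif u>0$. Thus $R\ge c/N$ on $H_n$, and in particular $1/n\le chR$.

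Call a random variable \emph{small} if it is $O_q(n^{-\eta/2}R)$. Suppose that
\begin{equation}\label{form}
F=\text{const}+\sum_t\langle b_t,\xi_t\rangle+\sum_{s,t}A_{st}\langle\xi_s,\xi_t\rangle,\qquad |b|^2\le\frac{cR}{n},\qquad |A_{st}|\le\frac{c}{nN}\mathbf 1_{\{|s-t|\le N\}}.
\end{equation}
Then $|b|^2\le chR^2$ and $|A|^2\le c/(nN)\le chR^2$. By Proposition \ref{prop_forms}, $F-\IE F$ is small.

\medskip
\emph{Step 2: The loss.} Expanding the square shows that $d_M$ has the form \eqref{form} with
\[
b_s=2\int\IE[e(u)]\,\pi_s(u)w(u)\dif u,\qquad A_{st}=\int\pi_s(u)\pi_t(u)w(u)\dif u.
\]
Indeed, $\int\pi_s(u)w(u)\dif u\le c/n$. This gives the bound on $A_{st}$ and, by the Cauchy--Schwarz inequality,
\[
|b|^2\le\frac cn\int|\IE e(u)|^2\sum_s\pi_s(u)\,w(u)\dif u\le\frac{cR}n.
\]
Hence $d_M-R$ is small, and $d_M=O_q(R)$.

\medskip
\emph{Step 3: Leaving out the block.} For $t=\lceil nu\rceil$,
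\[
e_t^--e(u)=\sum_s(\pi_{ts}^--\pi_s(u))(G(s/n)+\xi_s)+G(u)-G(t/n).
\]
By \eqref{weights} and Proposition \ref{prop_forms} this is $O_q(n^{-\alpha}+n^{-\alpha/2}N^{-1/2})$, which is $O_q(n^{-\eta/2}R^{1/2})$ by \eqref{range}. Since $d_M=O_q(R)$, the Cauchy--Schwarz inequality in $L^2(w(u)\dif u)$ shows that $\int|e_{\lceil nu\rceil}^-|^2w(u)\dif u-d_M$ is small. Replacing $w(u)$ by $w(\lceil nu\rceil/n)$ in this integral costs $O_q(1/n)$, because $w$ has bounded variation and $e_t^-=O_q(1)$. Therefore
\[
d^-:=\frac1n\sum_t|e_t^-|^2w(t/n)
\]
differs from $R$ by a small term. In particular, $\IE d^-\le cR$.

\medskip
\emph{Step 4: The cross term.} We have $H(\hat G_h^-)-H(G)=d^--2S$ with $S:=n^{-1}\sum_t\langle\xi_t,e_t^-\rangle w(t/n)$. This $S$ has the form \eqref{form} with
\[
b_t=n^{-1}w(t/n)\IE e_t^-,\qquad A_{ts}=n^{-1}w(t/n)\pi_{ts}^-,
\]
since $|b|^2\le(c/n)\IE d^-$. So $S-\IE S$ is small. By \eqref{range}, $\pi_{ts}^-=0$ for $|s-t|\le(1-\varepsilon)n^\eta$. Proposition \ref{prop_basic}(ii) now gives
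\[
|\IE S|\le\frac cN\sum_{k>(1-\varepsilon)n^\eta}k^{-2}\le cn^{-\eta}R.
\]
This proves \eqref{goal}.

\medskip
\emph{Step 5: Uniformity.} We return to the original observations and put $Z_n:=\max_t|g(Y_{t,n})|$. Take a grid of mesh $n^{-6}$ in $H_n$. By \eqref{goal}, Markov's inequality with large $q$ and the Borel--Cantelli lemma, almost surely for all large $n$ we have $\Delta\le n^{-\beta}R$ on the grid and $Z_n^2\le n$.

The kernel $K^{(n)}$ has Lipschitz constant $O(n)$ and $h\ge1/n$. So the weight vectors $(\pi_s(u))_s$ and $(\pi_{ts}^-)_s$ are $O(n^3)$-Lipschitz in $h$ for the $\ell^1$-norm. Hence $d_M(h)$ and $H(\hat G_h^-)$ have Lipschitz constant at most $cn^3(1+Z_n^2)$, and $R(h)$ has Lipschitz constant at most $cn^4$. Between grid points, $\Delta$ and $R$ thus vary by $O(n^{-2})=O(R/n)$. We conclude that almost surely
\[
x_n:=\sup_{h\in H_n}\Delta(h)/R(h)=O(n^{-\beta}).
\]
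For every $h\in H_n$, the definition of $\hat h$ gives
\[
(1-x_n)R(\hat h)\le H(\hat G_{\hat h}^-)-H(G)\le H(\hat G_h^-)-H(G)\le(1+x_n)R(h).
\]
This is the claim for $R$. The claim for $d_M$ follows from $|d_M/R-1|\le x_n$. \qed

\subsection{Proof of Theorem \ref{thm_local}}\label{sec_local}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Put $s(h):=C^\#v(h)\sqrt{\log n}$, which decreases in $h$, and $B:=\frac12\mu_K|G''(u)|$. Let $h_*$ solve $25Bh^2=s(h)$. Then $h_*\asymp(\log n/n)^{1/5}$ and
\begin{equation}\label{oracle}
s(h_*)^2=(625B^2)^{1/5}\Big((C^\#)^2\sigma_K^2\tr\Sigma(u)\,\frac{\log n}n\Big)^{4/5}.
\end{equation}
For large $n$ there is $h_0\in H_n$ with $ah_*<h_0\le h_*$. Let $\Omega_n$ be the event on which
\begin{itemize}
\item $|\sum_t\pi_t^\circ\xi_t|\le10\,v(h)\sqrt{\log n}$ for all $h\in H_n$ with $h\le h_0$,
\item $|r_t|\le n^{-1/2}$ for all $t\ge nu/2$,
\item $0.9\le\tr\hat\Sigma_n(u)/\tr\Sigma(u)\le1.1$.
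\end{itemize}
Proposition \ref{prop_moment} applies along every sequence in $[\underline h,h_*]$, hence uniformly on this interval. By Markov's inequality, the first condition fails with probability $O(\log n)\,(6/10)^{4\log n}=O(n^{-2})$. The second fails with probability $O(n^{-2})$ by Proposition \ref{prop_basic}(i) with $q=6$, and so does the third by Assumption \ref{ass_sigma}. Thus $\IP(\Omega_n^c)=O(n^{-2})$.

Let $h\in H_n$ with $h\le h_0$. Approximating the sum by an integral and using Taylor's formula, we get
\[
\Big|\sum_t\pi_t^\circ G(t/n)-G(u)\Big|\le(1+o(1))Bh^2+O((nh)^{-1})\le\Big(\frac1{25}+o(1)\Big)s(h).
\]
Since $\frac{10}{64}+\frac1{25}<\frac15$ and $n^{-1/2}=o(s(h))$, on $\Omega_n$ we have for large $n$
\begin{equation}\label{good}
|\hat G_h^\circ(u)-G(u)|\le\tfrac15s(h).
\end{equation}
Furthermore $\lambda(h)^2\ge\lambda(h_0)^2=(\frac15+o(1))\log n$. So on $\Omega_n$,
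\begin{equation}\label{thresholds}
C^\#\hat v(h)\lambda(h)\ge\tfrac25s(h),\qquad C^\#\hat v(h_0)\lambda(h_0)\le\tfrac12s(h_0).
\end{equation}
By \eqref{good} and \eqref{thresholds}, $h_0$ passes the test against every smaller bandwidth. Hence $\hat h(u)\ge h_0$. Either $\hat h(u)=h_0$, or $\hat h(u)$ passes the test against $h_0$. In both cases, on $\Omega_n$,
\[
|\hat G_{\hat h(u)}^\circ(u)-G(u)|^2\le\big(\tfrac12+\tfrac15\big)^2s(h_0)^2\le\frac{s(h_*)^2}{2a}.
\]

It remains to treat $\Omega_n^c$. Every $\hat G_h^\circ(u)$ is a convex combination of the $g(Y_{t,n})$. Their twentieth moments are bounded, so $\|\max_t|g(Y_{t,n})|\|_4\le cn^{1/20}$. By the Cauchy--Schwarz inequality, $\Omega_n^c$ contributes $O(n^{1/10}n^{-1})=o(n^{-4/5})$ to the risk. The theorem follows from \eqref{oracle}, since $(625/4)^{1/5}<3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_moment}]
By \eqref{hoelder} with $L=cq^\nu$, we have $\|\xi_t\|_q\le cq^{\nu M}$ and $\theta_q(k)\le cq^{\nu M}\rho^{k/2}$. Let $m:=\lceil2\log n/\log(1/\rho)\rceil$ and $\sG_j:=\sigma(\zeta_j,\zeta_{j+1},\dots)$, and define
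\[
S_i:=\sum_{(i-1)m<t\le im}\pi_t^\circ\xi_t,\qquad U_i:=\IE[S_i|\sG_{(i-2)m+1}].
\]
Each $U_i$ is centered and depends only on the $\zeta_j$ with $(i-2)m<j\le im$. So the $U_i$ with even $i$ are independent, and so are those with odd $i$. Summing the identity $\IE[\xi_t|\sG_j]-\IE[\xi_t|\sG_{j+1}]=\IE[\xi_t-\xi_t^{(j)}|\sG_j]$ over $j\le(i-2)m$ gives
\begin{equation}\label{mdep}
\sum_i\|S_i-U_i\|_q\le\sum_{k>m}\theta_q(k)\le cq^{\nu M}/n=o(v(h)).
\end{equation}
There are at most $n$ blocks and $n^{1/q}=e^{1/4}$. Hence, by the condition on $h$,
\[
q\,\big\|\max_i|U_i|\big\|_q\le cq\max_i\|S_i\|_q\le\frac{cmq^{1+\nu M}}{nh}=o(\sqrt q\,v(h)).
\]
The weights $\pi_t^\circ$, restricted to the even or to the odd blocks, have total variation $O(1/m+1/(nh))\to0$. Proposition \ref{prop_var} and \eqref{mdep} therefore give
\[
\Big\|\sum_{i\text{ even}}U_i\Big\|_2^2+\Big\|\sum_{i\text{ odd}}U_i\Big\|_2^2=\tr\Sigma(u)\sum_t(\pi_t^\circ)^2+o((nh)^{-1})=(1+o(1))v(h)^2.
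\]
Apply Lemma \ref{lem_ros} below to both sums. With \eqref{mdep}, this yields $\|\sum_iS_i\|_q\le(2\sqrt2+o(1))\sqrt q\,v(h)$, and $2\sqrt2<3$.
\end{proof}

\begin{lemma}[Rosenthal's inequality]\label{lem_ros}
Let $q\ge4$, and let $U_1,\dots,U_l\in L^q$ be independent centered random vectors. Put $\sigma^2:=\sum_i\IE|U_i|^2$ and $U^*:=\max_i|U_i|$. Then
\[
\Big\|\sum_iU_i\Big\|_q\le2\sqrt q\,\sigma+3q\|U^*\|_q.
\]
\end{lemma}

\begin{proof}
Khintchine's inequality states that $\|\sum_i\pm x_i\|_p\le\sqrt p\,(\sum_i|x_i|^2)^{1/2}$ for independent random signs, real $x_i$ and $p\ge2$. It extends to vectors by Minkowski's inequality in $L^{p/2}$. By symmetrization, independent vectors $V_i$ thus satisfy
\[
\Big\|\sum_i(V_i-\IE V_i)\Big\|_p\le2\sqrt p\,\Big\|\Big(\sum_i|V_i|^2\Big)^{1/2}\Big\|_p.
\]
Let $T:=(\sum_i|U_i|^2)^{1/2}$. The choice $V_i=|U_i|^2$, $p=q/2$ gives
\[
\|T\|_q^2\le\sigma^2+\sqrt{2q}\,\|U^*T\|_{q/2}\le\sigma^2+\sqrt{2q}\,\|U^*\|_q\|T\|_q,
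\]
so $\|T\|_q\le\sigma+\sqrt{2q}\,\|U^*\|_q$. The choice $V_i=U_i$, $p=q$ finishes the proof.
\end{proof}

\subsection{Examples for Remark \ref{rem_local}}\label{sec_examples}

These examples are not used in the proofs. Take $X_{t,n}=G(t/n)+\zeta_t$, $g(x)=x_0$, $u=\frac12$, $\hat\Sigma_n=\Sigma$ and $\underline h=c_H(\log n)^{5+2\nu}/n$. Except in (c), $K$ is symmetric and $G(x)=(x-\frac12)^2$.

(a) If $\zeta_t=0$, the asserted bound is zero, but every estimator has positive bias.

(b) Let $\zeta_t$ be standard normal. Uniformly in $h\ge h_0$ the bias is $(1+o(1))\mu_Kh^2$. The variances sum over these $h\in H_n$ to $O(1/(nh_0))=o(h_0^4)$. Since $\hat h(u)\ge h_0$ on $\Omega_n$, the risk is at least $(1+o(1))\mu_K^2h_0^4$. So the constant must grow like $(C^\#)^{8/5}$.

(c) Let $\zeta_t$ be standard normal, $\int xK(x)\dif x>0$ and $G(x)=x+(x-\frac12)^2$. For each $h\in H_n$ the error is Gaussian, with mean at least $ch$ and standard deviation at least $c(nh)^{-1/2}$. Treating $h\le n^{-0.34}$ and $h>n^{-0.34}$ separately, we see that its density on $[-n^{-0.35},n^{-0.35}]$ is $O(n^{0.34})$. By a union bound, with probability tending to one all errors exceed $n^{-0.35}$ in modulus. So the risk is at least $n^{-0.7}/2$.

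(d) Let $\nu>0$, and let $\zeta_t$ be symmetric with $\log|\zeta_t|$ standard normal. Then $\|\zeta_t\|_q=e^{q/2}\le D\,\Gamma(\nu q+2)$ for a suitable $D$. Let $h_1:=\min H_n$. The threshold at $h_1$ tends to zero, so $|\hat G_{\hat h(u)}^\circ(u)-\hat G_{h_1}^\circ(u)|\le1$ for large $n$. The bias at $h_1$ is at most $1$. By symmetry, the noise at $h_1$ exceeds $3$ in modulus with probability at least $\frac12\IP(|\zeta_0|>cnh_1)=n^{-o(1)}$. So the risk is at least $n^{-o(1)}$.

\end{document}
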